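# Quasi Instrumental Variable Methods When Hidden Confounding Is Stable on a General or Unknown Scale

Claude

*Autonomous unpublished manuscript*

## Abstract

A quasi instrumental variable (QIV) may affect the outcome directly and may share hidden causes with it. Liu et al. (2025) showed that a binary QIV identifies the average treatment effect on the treated (ATT) for a binary outcome if, across its levels, confounding is constant on the multiplicative scale and the effect is constant on the additive scale. They also showed that the result fails on the odds ratio scale. We determine how much must be known about the two scales.

For any known confounding scale $g$ and effect scale $h$, two QIV levels suffice if and only if $h'/g'$ takes no value twice, and three suffice if and only if it takes no value three times. In particular, three levels give identification on the odds ratio, probit and complementary log-log scales.

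We then let both scales be unknown. Under a rank condition on the observed risks, and for analytic aperiodic scales, the conditional ATT is identified if and only if $\log(h'/g')$ is not an affine function of $g$ and $h$. An overlap condition can replace analyticity in the positive result. For an additive effect, the multiplicative scale can be replaced, without exceptions, by an unknown analytic scale with $g(0+)=-\infty$. A binary QIV cannot deliver these results. We also give an efficient estimator for any known confounding scale and any finite number of levels.

## 1 Introduction

Instrumental variable (IV) methods address unmeasured confounding with a variable that is associated with treatment, has no direct effect on the outcome, and is independent of the hidden confounders. Point identification of the ATT needs a further condition. Examples are an effect that is constant across levels of the IV (Robins, 1994) and a confounding odds ratio that is constant across those levels (Liu et al., 2020). Because exclusion and independence are often doubtful, recent work has sought to do without them.

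One approach imposes both kinds of constancy, on different scales. Liu et al. (2023) did so for a continuous heteroscedastic outcome. For a binary outcome, Liu et al. (2025, Theorem 1) proved that an additive effect and a multiplicative confounding bias are identified by any binary QIV that predicts the outcome among the untreated. Their supplement treats two further pairs of scales, and shows that identification can fail when the bias is constant on the odds ratio scale. Liu et al. (2026) instead restrict the treatment mechanism. They allow a constant direct effect of the instrument but retain IV independence.

This leaves three questions. First, for which pairs of scales does the approach work, and can the odds ratio scale be recovered? Second, must the scales be known? The choice of scale is a familiar difficulty in difference-in-differences (Athey and Imbens, 2006; Roth and Sant'Anna, 2023; Wooldridge, 2023), and here it carries the whole identification argument. Third, how should a QIV with more than two levels be used efficiently?

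We answer the first question with a necessary and sufficient condition that contains Theorem 1 of Liu et al. (2025) as a special case. Our main result answers the second. With three QIV levels and enough covariate variation, the observed law determines both scales and the ATT, outside an explicit exceptional family in which it does not. For the third, we derive the efficiency bound and an estimator that attains it.

Identification through nonlinearity, without an excluded instrument, has been studied in other models by Escanciano et al. (2016) and Gao and Wang (2023). Results that identify a model outside a small family defined by a differential equation appear in Ekeland et al. (2004) and Zhang and Hyvärinen (2009). Like those papers and Chiappori et al. (2015), we differentiate an observed relation to isolate the unknown functions. Lemma S2 uses a standard device for functional equations (Aczél, 1966).

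Section 2 presents the identification results, Section 3 treats estimation, and Section 4 discusses limitations. All proofs are in the Supplementary Materials.

## 2 QIV-based Identification

### 2.1 Problem Setup

We observe $O=(Y,A,Z,X)$, with binary outcome $Y$, binary treatment $A$, a QIV $Z$ of any type, and covariates $X$. We assume consistency, $Y=Y_A$, and positivity, $0<P(A=1\mid Z,X)<1$. Write $p_{aa^*}(z,x)=P(Y_a=1\mid A=a^*,Z=z,X=x)$ and abbreviate
$$u=p_{00},\qquad w=p_{01},\qquad v=p_{11}.$$
All three risks lie in $(0,1)$.

The risks $u$ and $v$ are observed, and we treat them as known throughout the support of $(Z,X)$. The counterfactual risk $w$ is not observed, and every choice of it is compatible with the observed law. The conditional ATT is $\gamma(z,x)=v(z,x)-w(z,x)$. The marginal ATT is $\gamma=E\{\gamma(Z,X)\mid A=1\}$.

A *scale* is a continuously differentiable function on $(0,1)$ with positive derivative. Let $g$ and $h$ be scales.

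**Assumption 1 (Stable confounding).** $g\{w(z,x)\}-g\{u(z,x)\}=\theta(x)$ does not depend on $z$.

**Assumption 2 (Stable effect).** $h\{v(z,x)\}-h\{w(z,x)\}=\beta(x)$ does not depend on $z$.

The functions $\theta$ and $\beta$ are unrestricted. Liu et al. (2025) take $g(p)=\log p$ and $h(p)=p$.

Other scales arise naturally. Their equilibrium model makes the hidden confounder $U$ independent of $Z$ given $(A,X)$. Suppose in addition that $Y_0=1\{U\le \iota(Z,X)\}$ for some index $\iota$, and that $P(U\le t\mid A=a,X=x)=F\{t+a\theta(x)\}$. Then Assumption 1 holds with $g=F^{-1}$. The scale is then the quantile function of an unmeasured variable, which the analyst will seldom know.

We call $(g,h,w)$ a *structure* if it satisfies Assumptions 1 and 2 with the observed $u$ and $v$. The conditional ATT is *identified* in a class of structures if all of them have the same $w$. Throughout,
$$r=h'/g',\qquad K=h\circ g^{-1},$$
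so that $K'=r\circ g^{-1}$.

### 2.2 Identification with Known Scales

Say that *$J$ levels suffice* for known $(g,h)$ if, for every law satisfying Assumptions 1 and 2, $\gamma(\cdot,x)$ is identified at each $x$ for which $u(\cdot,x)$ takes at least $J$ distinct values. For $J=2$ this requirement on $u$ is the relevance assumption of Liu et al. (2025).

**Theorem 1.** *For $J=2$ and $J=3$, $J$ levels suffice if and only if $r$ takes no value $J$ times on $(0,1)$. For every $J\ge4$, this condition is necessary but not sufficient.*

An exact criterion for every $J$ is given in Lemma S1. Table 1 lists common pairs. Its second row is Theorem 1 of Liu et al. (2025), and its third and fourth rows are the pairs in their Section S1. The last column is explained in Section 2.3.

**Table 1.** Number of QIV levels needed when the scales are known.

| Effect scale $h$ | Confounding scale $g$ | $r(p)$ | Levels | Exceptional |
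|---|---|---|---|---|
| additive | additive | $1$ | no number suffices | yes |
| additive | multiplicative | $p$ | 2 | yes |
| multiplicative | additive | $1/p$ | 2 | yes |
| multiplicative | odds ratio | $1-p$ | 2 | yes |
| additive | odds ratio | $p(1-p)$ | 3 | no |
| additive | probit | $\phi\{\Phi^{-1}(p)\}$ | 3 | no |
| additive | complementary log-log | $-(1-p)\log(1-p)$ | 3 | no |

With three levels, one formula covers both the multiplicative and the odds ratio scale.

**Corollary 1.** *Let the effect be stable on the additive scale, with value $\gamma(x)$. Suppose that $w=\alpha(x)u/\{1+\rho(x)u\}$ for unknown $\alpha(x)>0$ and $\rho(x)$. If $u_j=u(z_j,x)$, $j=1,2,3$, are distinct and $v_j=v(z_j,x)$, then*
$$\gamma(x)=\frac{\det\,[\,v_j,\ u_j,\ u_jv_j\,]_{j=1}^3}{\det\,[\,1,\ u_j,\ u_jv_j\,]_{j=1}^3},$$
*and the denominator is nonzero.*

Multiplicative confounding is the case $\rho=0$, and odds ratio confounding is the case $\rho=\alpha-1$. The analyst need not know which holds, and the answer may change with $x$.

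**Remark 1.** For an additive effect, odds ratio confounding and a relevant binary QIV, the failure of identification is a single reflection. If the counterfactual risks $(w_1,w_2)$ fit the data, so do $(1-w_2,1-w_1)$. There is no other solution, because $K(t_2+\theta)-K(t_1+\theta)=v_2-v_1$, with $t_j=g(u_j)$, has at most two roots $\theta$ by Theorem 1 and Lemma S1.

### 2.3 Identification with Unknown Scales

We now let $g$ be unknown. The effect scale $h$ may be known or unknown.

Let $\Omega$ be a connected open subset of a Euclidean space. Each point $\omega\in\Omega$ indexes a covariate value $x$ and three QIV levels $z_1,z_2,z_3$ available at $x$, and every $x$ occurs. Suppose that $X$ ranges over a connected open set $\mathcal X$. For a three-level QIV, such as a genotype, we take $\Omega=\mathcal X$. For a QIV ranging over an open interval $\mathcal Z$, we take $\Omega=\mathcal X\times\mathcal Z^3$. Discrete covariates are handled by stratification.

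Write $u_j(\omega)=u(z_j,x)$, and define $w_j$ and $v_j$ likewise. A structure is *smooth* if $g,h$ are twice continuously differentiable and all $u_j,w_j,v_j$ are continuously differentiable. It is *analytic* if, in addition, $g,h$ are real analytic on $(0,1)$. The true structure is taken to be smooth.

**Assumption 3 (Relevance).** On a dense subset of $\Omega$, the Jacobian of $(u_1,u_2,u_3,v_1,v_2,v_3)$ has rank 5. If $h$ is known, we require instead that the Jacobian of $(u_1,u_2,u_3,h(v_2)-h(v_1),h(v_3)-h(v_1))$ have rank 4 on a dense subset.

Assumption 3 involves only the observed law. The stated rank is the largest that the model allows. It is attained exactly when the $r(w_j)$ are not all equal and $u_1,u_2,u_3,\theta,\beta$ have independent gradients, with $\beta$ omitted if $h$ is known.

With a continuous QIV and $\partial u/\partial z\neq0$, one continuous covariate can supply this variation when $h$ is known, and two can when it is not. A three-level QIV needs four or five continuous covariates. Some variation of this kind is unavoidable. For example, if $\beta\equiv0$ and $h$ is unknown, the same data arise with no confounding and an effect $\theta(x)$ on the scale $g$.

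Call $(g,h)$ *exceptional* on an interval if, for some constants $C>0$, $\lambda$ and $\mu$,
$$h'/g'=C\exp(\lambda h+\mu g)\tag{1}$$
on that interval. An analytic pair is exceptional either on all of $(0,1)$ or on no interval. In the first case $r$ is monotone or constant, by equation (S3) below. Hence the last three pairs in Table 1 are exceptional on no interval.

Call $(g,h)$ *aperiodic* if there is no $\delta\ne0$ for which $K(y+\delta)-K(y)$ is constant on an interval. By Lemma S1, this holds whenever some finite number of levels would suffice with known scales.

Let $\mathcal U$ be the set of values taken by $u_1,u_2,u_3$, and let $\mathcal V$ be the set taken by $v_1,v_2,v_3$. If $h$ is known, put $\mathcal V=(0,1)$. The next condition is needed only for scales that are not assumed analytic.

**Assumption 4 (Overlap).** The sets $\mathcal U$ and $\mathcal V$ are intervals containing all values of $u$ and $v$, respectively. Every value of $w$ lies in $\mathcal U\cup\mathcal V$, and some $w_j(\omega)$ lies in the interior of $\mathcal U\cap\mathcal V$.

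When $h$ is known, the condition on $w$ says only that one counterfactual risk lies inside the range of risks seen among the untreated.

**Theorem 2.** *Suppose that Assumptions 1–3 hold, and that the true pair $(g,h)$ is aperiodic and exceptional on no interval. Then, among smooth structures, $g'$ is identified on $\mathcal U$ and $h'$ is identified on $\mathcal V$, each up to a constant factor. The conditional and marginal ATT are identified in each of the following classes, provided that the class contains the true structure:*

*(a) all analytic structures;*

*(b) all smooth structures that satisfy Assumption 4.*

The competing structures are not required to be aperiodic or nonexceptional.

**Remark 2.** The argument is constructive. Where the rank condition holds, it gives a linear relation $\sum_j(\nu_{0j}\,du_j+\nu_{1j}\,dv_j)=0$ whose coefficients are determined by the observed law up to a common factor. The reciprocal derivatives of the scales solve the linear equations
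$$\sum_{j=1}^3\frac{\nu_{0j}}{g'(u_j)}=0,\qquad \sum_{j=1}^3\frac{\nu_{1j}}{h'(v_j)}=0.\tag{2}$$
Outside the exceptional family, each equation determines its unknown function up to a constant factor.

The pair used by Liu et al. (2025) is exceptional. It can nevertheless be included by requiring that the confounding scale send zero risk to $-\infty$, as the log, logit, probit and complementary log-log links all do.

**Corollary 2.** *Let $h(p)=p$ be known, and suppose that Assumptions 1–3 hold for an analytic structure with $g(0+)=-\infty$. Then the conditional and marginal ATT are identified among all such structures.*

Under Assumption 3, therefore, multiplicative parallel trends can be weakened to parallel trends on some unknown analytic link of this kind.

### 2.4 Lack of Identification

The next result shows what happens with exceptional scales, with a binary QIV, and without overlap. For a binary QIV, smoothness refers to the risks at its two levels as functions of $x$.

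**Theorem 3.** *Suppose that the true structure is smooth and that $u,w,v$ are bounded away from 0 and 1. In each case below there is a second smooth structure $(\tilde g,h,\tilde w)$ with the stated property.*

*(a) If $(g,h)$ is exceptional on $(0,1)$, then $\tilde w-w$ has the sign of $\theta(x)$ at every $(z,x)$.*

*(b) If $Z$ is binary, $|r(w_1)-r(w_2)|$ is bounded away from zero and $\theta(x_0)\neq0$, then $\tilde w\neq w$ at $x_0$.*

*(c) If $h(p)=p$, $c\ne 0$, and the values of $u$ and of $w+c$ lie in disjoint compact subintervals of $(0,1)$, then $\tilde w=w+c$.*

*In (a) and (b), the second structure is analytic if the true one is, and $\tilde w$ can be taken uniformly as close to $w$ as desired. In (b), $\tilde g(0+)=-\infty$ if $g(0+)=-\infty$.*

Assumption 3 rules out $\theta\equiv0$. Theorems 2(a) and 3(a) therefore give an exact dichotomy. **Under Assumption 3, for analytic aperiodic scales and risks bounded away from 0 and 1, the conditional ATT is identified among analytic structures if and only if (1) fails.** In case (a), the marginal ATT is also unidentified whenever $\theta$ does not change sign and is not almost surely zero.

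**Remark 3.** In the model of Liu et al. (2025), put $\alpha=e^\theta$. For small $\epsilon>0$, the scale $\log(p+\epsilon)$ fits the same data with conditional ATT $\gamma(x)-\epsilon\{\alpha(x)-1\}$. Some prior restriction on the scale, such as that in Corollary 2, is thus needed in their model. On the odds ratio scale, where their binary QIV fails, Theorem 2 needs no such restriction.

## 3 Semiparametric Efficient Estimation

Let $h(p)=p$, let $g$ be known and twice continuously differentiable, and let $Z\in\{1,\dots,J\}$. Suppose that $\gamma(x)$ is identified, for example by Theorem 1. Suppressing $x$, write $u_j,w_j,v_j$ for the risks at level $j$, and define
$$\pi_{aj}=P(A=a,Z=j\mid X),\quad \pi=P(A=1\mid X),\quad k_j=1/g'(w_j),\quad \sigma_j=k_jg'(u_j).$$
Let $R$ be the vector with entries
$$R_j=1(Z=j)\left\{\frac{A(Y-v_j)}{\pi_{1j}}-\sigma_j\frac{(1-A)(Y-u_j)}{\pi_{0j}}\right\}.$$
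Its covariance matrix given $X$ is
$$\Sigma=\operatorname{diag}\left\{\frac{v_j(1-v_j)}{\pi_{1j}}+\frac{\sigma_j^2u_j(1-u_j)}{\pi_{0j}}\right\}.$$
Let $D$ be the $J\times2$ matrix with rows $(1,k_j)$, and put $L=(1,0)(D^T\Sigma^{-1}D)^{-1}D^T\Sigma^{-1}$.

**Theorem 4.** *Suppose that all $\pi_{aj},u_j,w_j,v_j$ are bounded away from 0 and 1, and that $\max_jk_j-\min_jk_j$ is bounded away from 0. Under Assumptions 1 and 2, the efficient influence function for $\gamma$ is*
$$\psi(O)=\frac{A\{\gamma(X)-\gamma\}+\pi LR}{P(A=1)}.$$
*Let $\hat\pi_{aj},\hat u_j,\hat\theta,\hat\gamma(\cdot)$ be cross-fitted from an i.i.d. sample over a fixed number of folds. Set $\hat\pi=\sum_j\hat\pi_{1j}$, $\hat w_j=g^{-1}\{g(\hat u_j)+\hat\theta\}$ and $\hat v_j=\hat w_j+\hat\gamma(\cdot)$. Suppose that these estimates obey the same bounds and have $L_2$ errors $o_p(n^{-1/4})$. Then, with $P_n$ denoting the sample mean,*
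$$\hat\gamma=\frac{P_n\{A\hat\gamma(X)+\hat\pi\hat L\hat R\}}{P_nA}\quad\text{satisfies}\quad \sqrt n(\hat\gamma-\gamma)\xrightarrow{d}N(0,E\psi^2).$$

The derivation follows Chamberlain (1992), and the cross-fitting follows Chernozhukov et al. (2018). For $J=2$ and $g=\log$, we have $L=(u_2,-u_1)/(u_2-u_1)$. Then $\psi$ is the function in Theorem 3 of Liu et al. (2025), except that the centering term printed there as $-\gamma$ becomes $-\gamma A/P(A=1)$.

## 4 Discussion

With a binary QIV, the scales must be supplied by the analyst, and Theorem 1 says exactly which pairs work. A third level admits the usual links for binary data. Together with covariate variation, it also allows the scales to be learned, except within the family (1).

The results have limits. Assumption 3 asks much more of the data than relevance of a binary QIV, particularly when $Z$ is discrete. Theorem 2(a) and Corollary 2 use analytic continuation and may extrapolate beyond the observed risks, whereas Theorem 2(b) does not. We have not classified nonanalytic pairs that are exceptional on only part of $(0,1)$. Finally, Theorem 4 takes the scale as known. We do not provide an estimator or a convergence rate for unknown scales, although equations (2) offer a starting point.

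# Supplementary Materials

## S1 Technical Proofs

Let $T=g\{(0,1)\}$ be the domain of $K$, which is an open interval. Assumptions 1 and 2 give
$$h(v)=\beta(x)+K\{g(u)+\theta(x)\}.\tag{S1}$$

### S1.1 Proof of Theorem 1

**Lemma S1.** *$J$ levels suffice if and only if, for every $\delta>0$, the function $\Delta_\delta(y)=K(y+\delta)-K(y)$ takes no value $J$ times.*

*Proof.* Two structures with the same scales and the same $\theta(x)$ have the same $w(\cdot,x)$. Otherwise, label them so that $\delta=\tilde\theta(x)-\theta(x)>0$. By (S1), $\Delta_\delta(y)=\beta(x)-\tilde\beta(x)$ at every point $y=g\{u(z,x)\}+\theta(x)$, and there are at least $J$ such points.

Conversely, suppose that $\Delta_\delta(y_j)=b$ at $J$ distinct points. Take a law with $u_j=v_j=g^{-1}(y_j)$. Both $(\theta,\beta)=(0,0)$ and $(\theta,\beta)=(\delta,-b)$ fit this law, and they give different values of $w$. ∎

*Necessity.* Suppose that $K'=c$ at $t_1<\dots<t_J$. If $K'$ is constant on an interval, then so is $\Delta_\delta$ for small $\delta$, and we are done. Otherwise choose points of $T$ with
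$$s_0<t_1<s_1<\dots<t_J<s_J,\qquad K'(s_i)\ne c.$$
Let $0<\epsilon<\min_i|K'(s_i)-c|$. For each of the $2J$ adjacent pairs in this list, one of the levels $c\pm\epsilon$ lies strictly between the two values of $K'$. One level therefore does so for at least $J$ pairs. Since $\Delta_\delta/\delta\to K'$ at each listed point, $\Delta_\delta/\delta$ takes that level in $J$ disjoint open intervals when $\delta$ is small.

*Sufficiency for $J=2$.* If $\Delta_\delta$ takes a value twice, Rolle's theorem gives a point $a$ with $K'(a)=K'(a+\delta)$.

*Sufficiency for $J=3$.* Suppose that $K'$ takes no value three times, but that $\Delta_\delta=b$ at $y_1<y_2<y_3$.

First let $y_3\le y_1+\delta$. Rolle's theorem gives $a_1\in(y_1,y_2)$ and $a_2\in(y_2,y_3)$ with $K'(a_i)=K'(a_i+\delta)$. At the ordered points $a_1<a_2<a_1+\delta<a_2+\delta$, the values of $K'$ have the form $c_1,c_2,c_1,c_2$. Hence $K'$ takes the value $(c_1+c_2)/2$ at least three times, a contradiction.

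Now let $y_3>y_1+\delta$, and put $G(y)=K(y)-by/\delta$. Then $G(y_j)=G(y_j+\delta)$ for each $j$. The derivative $G'$ has a zero $e_1\in(y_1,y_1+\delta)$ and a zero $e_2\in(y_3,y_3+\delta)$, and so has no other zero. After a change of sign, $G$ is strictly increasing on $[e_1,e_2]$. The equalities for $j=1,3$ then force it to be strictly decreasing on $[y_1,e_1]$ and on $[e_2,y_3+\delta]$. It follows that
$$G(y)<G(y')\quad\text{whenever } y_1\le y<y' \text{ and } y_1+\delta<y'\le e_2 .$$
If $y_2+\delta\le e_2$, this gives $G(y_2)<G(y_2+\delta)$. If $y_2+\delta>e_2$, it gives
$$G(y_2)<G(y_3)=G(y_3+\delta)<G(y_2+\delta).$$
Both conclusions contradict $G(y_2)=G(y_2+\delta)$.

*Insufficiency for $J\geq4$.* Take $g(p)=p$ and $h'(p)=2+\sin(5\pi p/2)$. Then $r$ has three strictly monotone pieces, so it takes no value four times. However, $\Delta_{4/5}=8/5$ throughout $(0,1/5)$, so no number of levels suffices. ∎

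### S1.2 Proof of Corollary 1

Fix $x$. Multiplying $v_j-\gamma=\alpha u_j/(1+\rho u_j)$ by $1+\rho u_j$ gives
$$v_j=\gamma+(\alpha+\gamma\rho)u_j-\rho\,u_jv_j .$$
Also $u_jv_j=f(u_j)$, where $f(p)=\gamma p+\alpha p^2/(1+\rho p)$. Since $w_j>0$, we have $1+\rho p>0$ on the convex hull of the $u_j$. There $f''(p)=2\alpha/(1+\rho p)^3>0$. The three points $(u_j,u_jv_j)$ are therefore not collinear, and Cramer's rule gives the formula. ∎

### S1.3 Proof of Theorem 2

Put $m=1/K'$ and $\kappa=K'\circ K^{-1}$. Differentiating the logarithm of (1) shows that exceptionality on an interval is equivalent to
$$K''/K'=\lambda K'+\mu\tag{S2}$$
on the corresponding interval. Since $m'=-K''/(K')^2$ and $\kappa'\circ K=K''/K'$, this is in turn equivalent to each of
$$m'=-\lambda-\mu m,\qquad \kappa'=\lambda\kappa+\mu.\tag{S3}$$

**Lemma S2.** *Let $f$ and $\zeta$ be continuously differentiable. Suppose that the three points $(f(t_j+\tau),\zeta(t_j))$ are collinear for all $(t_1,t_2,t_3,\tau)$ near a base point at which the $f(t_j+\tau)$ are not all equal. Then one of the following holds:*

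*(i) $\zeta(t_1)=\zeta(t_2)=\zeta(t_3)$ at the base point;*

*(ii) $f'$ is an affine function of $f$ on an interval, and $\zeta(t)=d+cf(t+\tau)$ for $t$ in an interval, where $c,d,\tau$ are constants.*

*Proof.* Relabel so that $f(t_1+\tau)\ne f(t_2+\tau)$, and fix $t_1,t_2$. The line through the first two points has continuously differentiable intercept $d(\tau)$ and slope $c(\tau)$. Collinearity gives
$$\zeta(t_3)=d(\tau)+c(\tau)f(t_3+\tau)$$
on an open set of $(t_3,\tau)$. If $c$ vanishes at the base point, (i) holds. Otherwise, differentiate in $\tau$ to obtain
$$0=d'(\tau)+c'(\tau)f(t_3+\tau)+c(\tau)f'(t_3+\tau).$$
Fixing $\tau$ and varying $t_3$ gives (ii). ∎

*Step 1: the observed linear relation.* For any smooth structure, write
$$t_j=g(u_j),\quad s_j=h(v_j),\quad y_j=t_j+\theta,\quad k_j=K'(y_j)>0.$$
Differentiating (S1) on $\Omega$ gives
$$ds_j-k_j\,dt_j=d\beta+k_j\,d\theta,\qquad j=1,2,3.\tag{S4}$$
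The six differentials $du_j,dv_j$ thus span the same space as the $dt_j$ and the $d\beta+k_jd\theta$. Their rank is at most 5. It equals 5 exactly when $dt_1,dt_2,dt_3,d\theta,d\beta$ are independent and the $k_j$ are not all equal.

Let $\Omega_0$ be the set on which the rank is 5. It is open and dense, and it depends only on the observed law. Put $\ell=(k_2-k_3,\ k_3-k_1,\ k_1-k_2)$. Then $\sum_j\ell_j=\sum_j\ell_jk_j=0$, and $\ell\ne0$ on $\Omega_0$. By (S4),
$$\sum_j\ell_j\{h'(v_j)\,dv_j-k_jg'(u_j)\,du_j\}=0.\tag{S5}$$
On $\Omega_0$, six differentials of rank 5 satisfy only one linear relation, up to a factor. The coefficient vectors in (S5) for any two smooth structures are therefore nonzero multiples of each other. In particular, every smooth structure satisfies (2).

If $h$ is known, apply the same argument to the five differentials $du_j$, $d(s_2-s_1)$ and $d(s_3-s_1)$. They have rank 4 exactly when $dt_1,dt_2,dt_3,d\theta$ are independent and the $k_j$ are not all equal. Since $\sum_j\ell_j=0$, equation (S5) is their unique linear relation. The same conclusions follow, with $\Omega_0$ the set of rank 4.

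*Step 2: the scales.* From now on, plain symbols refer to the true structure and tildes to a smooth competitor. Put
$$\zeta=(g'/\tilde g')\circ g^{-1},\qquad \eta=(h'/\tilde h')\circ h^{-1}.$$
Write (2) for the competitor using the true coefficients from (S5). On $\Omega_0$ this gives
$$\sum_j\ell_jk_j\zeta(t_j)=0,\qquad \sum_j\ell_j\eta(s_j)=0.$$
Divide the first equation by $k_1k_2k_3$. With $m_j=m(t_j+\theta)=1/k_j$, it becomes
$$(m_3-m_2)\zeta(t_1)+(m_1-m_3)\zeta(t_2)+(m_2-m_1)\zeta(t_3)=0.$$
Thus the points $(m(t_j+\theta),\zeta(t_j))$ are collinear.

The map $\omega\mapsto(t_1,t_2,t_3,\theta)$ is a submersion on $\Omega_0$, so Lemma S2 applies at every point of $\Omega_0$. Alternative (ii) is excluded by (S3) and the hypothesis. Hence $\zeta(t_1)=\zeta(t_2)=\zeta(t_3)$ on $\Omega_0$.

Because $t_1$ and $t_2$ vary independently, $\zeta'(t_1)=0$ on $\Omega_0$. By density and connectedness, the three functions $\zeta(t_j)$ equal one constant on $\Omega$. So $\tilde g'$ is proportional to $g'$ on $\mathcal U$.

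If $h$ is unknown, the second equation says that the points $(\kappa(s_j-\beta),\eta(s_j))$ are collinear, because $k_j=\kappa(s_j-\beta)$. By (S4), the differentials $ds_1,ds_2,ds_3,d\beta$ are independent on $\Omega_0$. The same argument, with $f=\kappa$ and $\tau=-\beta$, shows that $\tilde h'$ is proportional to $h'$ on $\mathcal V$.

*Step 3: the functions $\theta$ and $\beta$.* Multiplying a scale by a positive constant, or adding a constant to it, preserves Assumptions 1 and 2. We may therefore take $\tilde g'=g'$ on $\mathcal U$ and $\tilde h'=h'$ on $\mathcal V$. Comparing the two versions of (S5) then gives $\tilde k_j=k_j$ at each point of $\Omega_0$ where $\ell_j\ne0$.

By aperiodicity, $K'$ is constant on no interval. Since $y_1,y_2,y_3$ vary independently on $\Omega_0$, the three $k_j$ are distinct on a dense subset. On that subset, (S4) gives
$$d\tilde\beta+k_j\,d\tilde\theta=d\beta+k_j\,d\theta,\qquad j=1,2,3,$$
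and so $d\tilde\theta=d\theta$ and $d\tilde\beta=d\beta$. By continuity and connectedness, there are constants $\delta$ and $b$ such that
$$\tilde\theta=\theta+\delta,\qquad \tilde\beta=\beta-b\qquad\text{for all }x.$$

*Step 4: the constants.* In case (a), $\mathcal U$ and $\mathcal V$ contain open intervals. By analyticity, we may take $\tilde g=g$ and $\tilde h=h$ on $(0,1)$. In case (b), we may take $\tilde g=g$ on the interval $\mathcal U$ and $\tilde h=h$ on the interval $\mathcal V$.

In both cases there are an index $j$ and a nonempty open subset of $\Omega$ on which
$$\tilde g(\tilde w_j)=g(\tilde w_j),\qquad \tilde h(\tilde w_j)=h(\tilde w_j).$$
In case (b), this follows from the competitor's overlap and the continuity of $\tilde w_j$. On this subset, $g(\tilde w_j)=y_j+\delta$ and $h(\tilde w_j)=K(y_j)+b$. Therefore
$$K(y_j+\delta)-K(y_j)=b.$$
The subset meets $\Omega_0$, so $y_j$ takes every value in some interval. Aperiodicity gives $\delta=0$, and then $b=0$.

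In case (a), $\tilde w=w$ now follows from Assumption 1. In case (b), fix $(z,x)$. If $w\in\mathcal U$, then
$$\tilde g(\tilde w)=g(u)+\theta=g(w)=\tilde g(w).$$
If $w\in\mathcal V$, then
$$\tilde h(\tilde w)=h(v)-\beta=h(w)=\tilde h(w).$$
Either way $\tilde w=w$. This identifies $\gamma(z,x)$, and hence $\gamma$. ∎

### S1.4 Proof of Corollary 2

Here $K=g^{-1}$ is analytic on a half-line and $K(-\infty)=0$. Suppose that $\Delta_\delta$ is constant on an interval for some $\delta>0$. It is then constant on its whole domain, and the constant is its limit 0 at $-\infty$. This contradicts the strict monotonicity of $K$, so the pair is aperiodic.

Nonexceptionality was used in Section S1.3 only to obtain alternative (i) of Lemma S2 in Step 2. Suppose that (i) fails at some point of $\Omega_0$, so that (ii) holds. By analyticity, (S3) then holds globally.

The first equation in (S3) makes $m(t+\theta)$ an affine function of $m(t)$ for fixed $\theta$. Therefore $\zeta=d_1+c_1m$ on an interval, for some constants $c_1,d_1$. Since $m\circ g=g'$, this reads
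$$1/\tilde g'=d_1/g'+c_1,$$
and the identity extends to $(0,1)$ by analyticity.

The function $\kappa=1/g'$ solves the second equation in (S3), so it has a finite limit at 0. That limit is zero, since otherwise $g'$ would be bounded near 0, contradicting $g(0+)=-\infty$. Hence $1/\tilde g'\to c_1$ at 0, and $\tilde g(0+)=-\infty$ forces $c_1=0$ in the same way.

Thus $\zeta$ is constant, which contradicts the failure of (i). The rest of the proof of Theorem 2(a) applies unchanged. ∎

### S1.5 Proof of Theorem 3

*(a)* Let $\lambda,\mu$ be as in (1), and write $E_\lambda(c)=\int_0^ce^{\lambda s}ds$. For $\epsilon>0$, define a scale $\tilde g$ and a function $c(\tau)$ by
$$\frac1{\tilde g'}=\frac1{g'}+\frac\epsilon{h'},\qquad E_\lambda\{c(\tau)\}=\epsilon E_\mu(\tau).$$
The function $\theta$ is bounded. For small $\epsilon$, therefore, $c(\tau)$ is defined for all $|\tau|\le\sup|\theta|$, is uniformly $O(\epsilon)$, and has the sign of $\tau$. It satisfies
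$$c'=e^{-\lambda c}\{\epsilon+\mu E_\lambda(c)\}.$$

Fix $(z,x)$, and put $S(\tau)=K\{g(u)+\tau\}$ for $\tau$ between 0 and $\theta(x)$. Then $S'=\kappa(S)$. The values of $S$ lie between $h(u)$ and $h(w)$, so $S+c$ stays in the range of $h$ when $\epsilon$ is small, uniformly in $(z,x)$. Solving the second equation in (S3) gives
$$\kappa(S+c)=e^{\lambda c}\kappa(S)+\mu E_\lambda(c).$$
Consequently
$$(S+c)'=e^{-\lambda c}\{\kappa(S+c)+\epsilon\}.$$
Since $(\tilde g\circ h^{-1})'=1/(\kappa+\epsilon)$, the derivative of $\tilde g\circ h^{-1}(S+c)$ in $\tau$ is $e^{-\lambda c(\tau)}$.

Define $\tilde w=h^{-1}[h(w)+c\{\theta(x)\}]$. Integrating from 0 to $\theta(x)$ yields
$$\tilde g(\tilde w)-\tilde g(u)=\int_0^{\theta(x)}e^{-\lambda c(\tau)}d\tau,\qquad h(v)-h(\tilde w)=\beta(x)-c\{\theta(x)\}.$$
Neither expression depends on $z$, so $(\tilde g,h,\tilde w)$ is a structure with the stated properties.

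*(b)* At $x_0$ we have $u_1\ne u_2$ and $\theta\ne0$. The oriented intervals from $u_1$ to $w_1$ and from $u_2$ to $w_2$ are therefore nondegenerate and different. By the Weierstrass approximation theorem, there is a polynomial $q$ such that, at $x_0$,
$$\int_{u_1}^{w_1}qg'\ne\int_{u_2}^{w_2}qg'.\tag{S6}$$
For small $\epsilon>0$, define the scale $\tilde g$ by $\tilde g'=(1+\epsilon q)g'$. Put $\tilde w_j=h^{-1}\{h(w_j)+c\}$. Assumption 2 holds for any choice $c=c(x)$. Assumption 1 holds when
$$\Psi(c,\epsilon):=\tilde g(\tilde w_1)-\tilde g(u_1)-\tilde g(\tilde w_2)+\tilde g(u_2)=0 .$$

Uniformly in $x$, we have $\Psi(0,\epsilon)=O(\epsilon)$. Also $\partial_c\Psi(0,0)=1/r(w_1)-1/r(w_2)$ is bounded away from zero. The risks lie in a compact subset of $(0,1)$, so by uniform continuity $\partial_c\Psi$ stays bounded away from zero on a fixed neighborhood of $(0,0)$.

For small $\epsilon$ there is thus a unique root $c(x)$ in that neighborhood, and it is uniformly $O(\epsilon)$. It is continuously differentiable by the implicit function theorem. By (S6), $\Psi(0,\epsilon)\ne0$ at $x_0$, so $c(x_0)\neq0$. Finally, $\tilde g'/g'$ is a polynomial bounded away from zero on $(0,1)$. This preserves both analyticity and the condition $g(0+)=-\infty$.

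*(c)* Let $I$ and $I'$ be the closed convex hulls of the values of $u$ and $w$. The intervals $I$ and $I'+c$ are compact and disjoint. Choose a positive, continuously differentiable function $\tilde g'$ on $(0,1)$ that equals $g'$ on $I$ and $g'(\cdot-c)$ on $I'+c$, and let $\tilde g$ be an antiderivative. Then $\tilde g(w+c)-\tilde g(u)$ equals $\theta(x)$ plus a constant. Also $v-(w+c)=\beta(x)-c$. Hence $(\tilde g,h,w+c)$ is a smooth structure. ∎

### S1.6 Proof of Theorem 4

*Efficient influence function.* A score in the model is the sum of an unrestricted score for $(A,Z,X)$ and an outcome score
$$S=\sum_j1(Z=j)\left\{\frac{A(Y-v_j)\dot v_j}{v_j(1-v_j)}+\frac{(1-A)(Y-u_j)\dot u_j}{u_j(1-u_j)}\right\},$$
where dots denote derivatives along a submodel. By (S1), the vector with entries $\dot v_j-\sigma_j\dot u_j$ equals $D(\dot\gamma(X),\dot\theta(X))^T$. Conversely, any bounded functions $\dot u_j,\dot\gamma(\cdot),\dot\theta(\cdot)$ define a submodel.

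Direct calculation gives $E(R_jS\mid X)=\dot v_j-\sigma_j\dot u_j$. Since $LD=(1,0)$,
$$E(\pi LRS)=E\{\pi\dot\gamma(X)\}.$$
Now $\gamma=E\{A\gamma(X)\}/P(A=1)$. The term $A\{\gamma(X)-\gamma\}/P(A=1)$ represents its derivative with respect to the law of $(A,Z,X)$, and is orthogonal to $S$. Also $E(R\mid A,Z,X)=0$. Hence $\psi$ is an influence function.

It remains to check that $\psi$ lies in the tangent space. Its first term is a score for $(A,Z,X)$. The term $\pi LR$ has the form of $S$, with
$$\dot v_j=\pi L_j\frac{v_j(1-v_j)}{\pi_{1j}},\qquad \dot u_j=-\pi L_j\sigma_j\frac{u_j(1-u_j)}{\pi_{0j}}.$$
The vector with entries $\dot v_j-\sigma_j\dot u_j$ is then $\pi\Sigma L^T$, which lies in the column space of $D$. So $\psi$ is efficient.

*The estimator.* Condition on the training folds. Let $e(X)$ be the sum of the absolute errors of all the estimated nuisance functions. Then
$$E(\hat R_j\mid X)=\frac{\pi_{1j}}{\hat\pi_{1j}}(v_j-\hat v_j)-\hat\sigma_j\frac{\pi_{0j}}{\hat\pi_{0j}}(u_j-\hat u_j)=v_j-\hat v_j-\hat\sigma_j(u_j-\hat u_j)+O(e^2).$$
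A Taylor expansion of $g$ and $K$ in (S1) shows that the right side equals
$$\gamma(X)-\hat\gamma(X)+\hat k_j(\theta-\hat\theta)+O(e^2).$$
The assumed bounds make the remainders uniform and keep $\hat L$ bounded. Since $\hat L\hat D=(1,0)$,
$$E\{A\hat\gamma(X)+\hat\pi\hat L\hat R\}-E\{A\gamma(X)\}=E[(\pi-\hat\pi)\{\hat\gamma(X)-\gamma(X)\}]+O(Ee^2)=o_p(n^{-1/2}).$$

The function $A\hat\gamma(X)+\hat\pi\hat L\hat R$ converges in $L_2$ to its true counterpart. Chebyshev's inequality within each fold therefore makes the empirical process remainder $o_p(n^{-1/2})$. Thus $\hat\gamma-\gamma=P_n\psi+o_p(n^{-1/2})$, and the central limit theorem completes the proof. ∎
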